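\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\begin{document}

\title[The Markov gap in $2+1$ gravity]{Left and right holonomies of initial data:\\ the Markov gap in $2+1$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayden, Parrikar and Sorce proved that, in time-symmetric states of pure $\mathrm{AdS}_3$ gravity, the Markov gap is at least $(\log 2)/2G$ for each endpoint of the entanglement wedge cross-section. They gave evidence that the bound survives in the presence of matter. We prove it for all matter satisfying the dominant energy condition, on slices of any orientable topology and with any second fundamental form. The proof attaches to a closed curve the BTZ black-hole with the same left and right holonomies, and pushes the curve onto the horizon of that black-hole.
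\end{abstract}

\maketitle

\section{Introduction}

In \cite{barbot}, Barbot describes the BTZ multi black-holes as quotients of invisible domains in anti-de Sitter space, identified with $\mathrm{PSL}(2,\R)$. An isometry has a left and a right component. The causal position of a point $g$ with respect to it is found by comparing the left component with the conjugate by $g$ of the right one (\S4.2 of \cite{barbot}). Each spacetime splits into outer regions, horizons and globally hyperbolic cores. The length of the horizon of an outer region is the mean of the left and right translation lengths (\S\S3.1 and 10.5 of \cite{barbot}).

Here we carry this description over to spacetimes containing matter. There is no holonomy representation any more, but each closed curve still has a left and a right holonomy. It therefore determines a BTZ black-hole, and one can ask whether the curve lies in the outer region of its own black-hole. This question turns out to control the length of shortest curves. We use it to solve a problem from holography, which we first explain.

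\subsection{Entanglement wedges and the Markov gap}
Consider an asymptotically AdS spacetime of dimension $2+1$, with AdS radius $1$ and Newton constant $G$. Let $A$ be a finite union of intervals and circles in a spacelike section of the conformal boundary. According to \cite{RT,HRT}, the entropy of $A$ is $|\gamma_A|/4G$, where $\gamma_A$ is the shortest system of spacelike geodesics homologous to $A$. Infinite lengths are renormalized.

Let $A$ and $B$ have disjoint interiors. The domain of dependence of the region between $A\cup B$ and $\gamma_{AB}$ is the \emph{entanglement wedge}. Its \emph{cross-section} $\gamma_{A:B}$ is the shortest extremal curve dividing the wedge into a part adjacent to $A$ and a part adjacent to $B$. It may end on $\gamma_{AB}$, and it does so orthogonally. Let $N$ be the number of these endpoints. By \cite{DF}, the reflected entropy $S_R(A:B)$ equals $2|\gamma_{A:B}|/4G$. Its excess over the mutual information is the \emph{Markov gap}
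\[
S_R(A:B)-I(A:B)=\frac{1}{4G}\bigl(2|\gamma_{A:B}|+|\gamma_{AB}|-|\gamma_A|-|\gamma_B|\bigr).
\]
It detects tripartite entanglement \cite{AR,Zou}.

Hayden, Parrikar and Sorce \cite{HPS} proved that the gap is at least $N(\log2)/2G$ when the spacetime is a vacuum solution and everything lies in a surface of time symmetry. Their proof uses right-angled pentagons in the hyperbolic plane. With matter they obtained evidence for the same bound, and left the general case open. We know of no later proof.

\subsection{Results}
A spacelike surface $\Sigma$ carries initial data $(g,K)$. Call a curve in $\Sigma$ \emph{extremal} if it is a geodesic of the spacetime. A \emph{polygonal domain} is a closed region $\Omega\subset\Sigma$ with the following properties:

-- it is bounded by finitely many disjoint simple curves, each of which is closed or goes to infinity at both ends, the ends reaching distinct points at infinity;

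-- these curves consist of finitely many extremal arcs, with interior angles $\varphi_i\in(0,\pi)$;

-- every connected component of $\Omega$ is unbounded.

\begin{thm}\label{thm.corner}
Let $\Omega$ be a polygonal domain in asymptotically AdS initial data satisfying the dominant energy condition. For every $\eta>0$ there is a system of curves in $\Omega$, homologous to $\partial\Omega$ and equal to it outside a compact set, which is shorter than $\partial\Omega$ by at least
\[
2\sum_i\log\frac1{\sin(\varphi_i/2)}-\eta .
\]
\end{thm}

Thus each right angle saves $\log 2$, however short the sides are. To apply this to the Markov gap we need a surface containing the curves.

\begin{defin}\label{def.regular}
The pair $(A,B)$ is \emph{regular} if there is a smooth spacelike surface, with asymptotically AdS data, on which:

-- $\gamma_{AB}$ and $\gamma_{A:B}$ bound two polygonal domains $\Omega_A$, $\Omega_B$, with ideal boundaries $A$, $B$, whose corners are the $N$ endpoints of $\gamma_{A:B}$;

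-- no system of curves homologous to $A$ is shorter than $\gamma_A$, and likewise for $B$.
\end{defin}

In the time-symmetric case, with or without matter, the surface of symmetry has these properties. In general, such a surface is what Wall's maximin construction for nested regions \cite{wall} provides when it is run in the entanglement wedge. We do not prove its existence or smoothness: we take it as part of the setting, as the proofs of strong subadditivity and monogamy in \cite{wall} do with their slices.

\begin{thm}\label{thm.markov}
In a spacetime satisfying the dominant energy condition, every regular pair satisfies
\[
S_R(A:B)-I(A:B)\ \ge\ \frac{\log2}{2G}\,N .
\]
The constant is optimal.
\end{thm}

\subsection{The method and its sources}
The two connections we use are those of the Chern--Simons formulation of $2+1$ gravity \cite{AT,witten}. In vacuum their holonomies are the left and right representations of Mess \cite{mess}. The dominant energy condition gives a sign to their curvature. For zero cosmological constant, Menotti and Seminara \cite{MS} used such a sign to compare holonomies. For negative cosmological constant, spinorial energy inequalities are proved in \cite{CCQW,MRS}. Lemma~\ref{lem.MW} below is the argument of Milnor and Wood \cite{wood}.

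The central step is Theorem~\ref{thm.horizon}: a convex closed curve can be deformed into a curve no longer than the horizon of its black-hole. When $K=0$, this is a comparison statement of Toponogov type. It may also be read as a quasi-local relative of the Penrose-type inequalities discussed in \cite{BJ,CCQW}. When $K\ne0$ the Gauss curvature has no lower bound, and the horizon length cannot be compared with curves by moving through convex curves alone. We move instead through curves that lie in the outer region of their own black-hole.

\section*{Notations}

\begin{itemize}
\item Initial data $(\Sigma,g,K)$ consist of an oriented surface, a Riemannian metric with Gauss curvature $\kappa$, and a symmetric $2$-tensor, all smooth. We put $\mu=\kappa+\det K+1$ and $J=\operatorname{div}K-d\operatorname{tr}K$. The \emph{dominant energy condition} is $\mu\ge|J|$.

\item The data are \emph{asymptotically AdS} if $\Sigma$ is the interior of a compact surface with a boundary defining function $\rho$ such that $\bar g=\rho^2g$ extends to a smooth metric, $|d\rho|_{\bar g}=1$ on the boundary, and $|K|+|\nabla K|\to0$ at infinity. A geodesic going to infinity then extends smoothly to the boundary and meets it orthogonally \cite{GGSU}. The renormalized length of a curve with $j$ ends is the limit of its length in $\{\rho\ge\epsilon\}$ plus $j\log\epsilon$.

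\item Boundaries are oriented with the region on their left. Along a curve, $t$ is the unit tangent, $\nu$ the left normal, $k=g(\nabla_tt,\nu)$, and
\[ k^\pm=k\pm K(t,t),\qquad \tau=K(t,\nu). \]
The curve is \emph{extremal} if $k^+=k^-=0$. It is \emph{convex} if it is piecewise smooth, $k^\pm\ge0$, and its interior angles $\varphi_i$ lie in $(0,\pi)$. It is \emph{strictly convex} if it is smooth and $k^\pm>0$. For a convex curve $c$ we put $D(c)=-2\sum_i\log\sin(\varphi_i/2)$.

\item $\widetilde G$ is the group of lifts to $\R$ of the orientation-preserving M\"obius transformations of $\R/2\pi\Z$, and $T(z)=z+2\pi$. We write $H\le H'$ if $Hz\le H'z$ for all $z$. The translation length of $H$ in the hyperbolic plane is $\ell(H)$.

\item The translation number $\rot H=\lim H^j(0)/2\pi j$ is continuous, monotone, homogeneous and invariant under conjugation. It satisfies $|\rot(HH')-\rot H-\rot H'|\le1$ (see \cite{ghys,wood}). If $Hz\le z$ for some $z$, then $\rot H\le0$.
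\end{itemize}

Until the end of \S\ref{sec.push}, $Y$ is a compact connected surface with convex boundary, whose data satisfy the dominant energy condition. One boundary component $c$ has at least one corner, and another one, $b_0$, is strictly convex.

\section{Left and right transports}

\subsection{The two connections}
A slightly larger open surface carries a holomorphic $1$-form without zeros \cite{GN}. This gives a flat metric conformal to $g$, with a parallel direction field, from which we measure all angles. Let $e(z)$ be the $g$-unit vector of angle $z$. Put $e_1=e(0)$, $e_2=e(\pi/2)$ and $\omega=g(\nabla e_1,e_2)$. One should think of $z$ as the lightlike direction whose spatial part is $e(z)$.

The \emph{left} (upper sign) and \emph{right} (lower sign) transports are defined by
\begin{equation}\label{eq.conn}
dz=-\omega-K\bigl(\cdot,e(z+\tfrac\pi2)\bigr)\pm g\bigl(\cdot,e(z)\bigr).
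\end{equation}
The right-hand side is a trigonometric polynomial of degree one in $z$. So transport along a Lipschitz path $a$ gives elements $P_L(a)$, $P_R(a)$ of $\widetilde G$. A statement without index refers to both.

\begin{lem}\label{lem.curv}
Both connections have curvature $F=\bigl(\mu+J(e(z))\bigr)\partial_z$ per unit area. In particular $F\ge0$.
\end{lem}

\begin{proof}
Let $e^1,e^2$ be the dual coframe and $K_i=K(\cdot,e_i)$. The right-hand side of \eqref{eq.conn} is $f=-\omega+B_1\cos z+B_2\sin z$, where $B_1=-K_2\pm e^1$ and $B_2=K_1\pm e^2$. The curvature form is
\[
df+f\wedge\partial_zf=-d\omega+B_1\wedge B_2+(dB_1-\omega\wedge B_2)\cos z+(dB_2+\omega\wedge B_1)\sin z .
\]
We have $d\omega=-\kappa\,e^1\wedge e^2$, $de^1=\omega\wedge e^2$ and $de^2=-\omega\wedge e^1$. Since $K$ is symmetric, $B_1\wedge B_2=(\det K+1)\,e^1\wedge e^2$. The coefficients of $\cos z$ and $\sin z$, evaluated on $(e_1,e_2)$, are
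\[
\nabla_2K_{12}-\nabla_1K_{22}=J(e_1),\qquad \nabla_1K_{12}-\nabla_2K_{11}=J(e_2).\qedhere
\]
\end{proof}

When a path is deformed with fixed endpoints, the derivative of $P$ is the integral along the path of $F$, transported to the endpoint and weighted by the rate at which area is swept to the right. Sweeping out a disc $\mathcal D$ therefore gives
\begin{equation}\label{eq.disc}
P(\partial\mathcal D)\ge1 .
\end{equation}

Consider a curve with tangent angle $\theta$, and put $y=z-\theta$. Since $k=\theta'+\omega(t)$ in $g$-arclength, \eqref{eq.conn} becomes
\begin{equation}\label{eq.y}
y'=-k+K(t,t)\sin y+(\pm1-\tau)\cos y .
\end{equation}
At $y=-\pi/2$ the right-hand side is $-k^+$, and at $y=\pi/2$ it is $-k^-$, for both signs. In the coordinate $Z=\tan(y/2+\pi/4)$ the equation reads
\begin{equation}\label{eq.Z}
Z'=-\tfrac12k^++(\pm1-\tau)Z-\tfrac12k^-Z^2 .
\end{equation}
So the logarithm of the derivative of the transport, read in the coordinate $Z$, grows at the rate $\pm1-\tau-k^-Z$.

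\subsection{Holonomies of closed curves}
Let $\sigma$ be a closed curve whose tangent angle increases by $2\pi n(\sigma)$. Its \emph{holonomy} at $x\in\sigma$ is $H_x(\sigma)=T^{-n(\sigma)}P(\sigma)$, the loop being based at $x$. It is the return map of \eqref{eq.y}, where $y$ drops by $\pi-\varphi_i$ at each corner. The numbers $n$ of the boundary components of a subsurface add up to its Euler characteristic.

If $\sigma$ is convex, then $y$ cannot cross $\pm\pi/2$ upwards. So $H_x(\sigma)z\le z$ when $z$ is one of the two normal directions, and $\rot H(\sigma)\le0$. The inequality $H_x(\sigma)z\le z$ is strict if $\sigma$ has a corner or is strictly convex.

\begin{lem}\label{lem.MW}
Let $X\subset Y$ be a compact connected subsurface other than a disc, with boundary components $\sigma_i$. Then $\sum_i\rot H(\sigma_i)\ge0$.
\end{lem}

\begin{proof}
We must show that $\sum\rot P(\sigma_i)\ge\chi(X)$. If $X$ is an annulus or a pair of pants, cut it into a disc. By \eqref{eq.disc}, a product of conjugates of the $P(\sigma_i)$ is $\ge1$. The sum is then at least $0$ for an annulus and at least $-1$ for a pair of pants. In general, add these inequalities over a pants decomposition. Each interior curve occurs with both orientations and cancels.
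\end{proof}

A piecewise smooth simple closed curve $\sigma$ is \emph{peripheral} if, together with $\partial Y\setminus c$, it bounds a subsurface $Y_\sigma$ onto which $Y$ deformation retracts. For instance $c$ is peripheral.

\begin{lem}\label{lem.barrier}
Let $\sigma$ be peripheral, and let $\delta$ be a simple arc across $Y_\sigma$ from $x\in\sigma$ to a point $x'$ of another boundary component $b$. Let $z$ be the direction at $x$ which is transported along $\delta$ to a normal of $b$. Then $H_x(\sigma)z>z$. The same holds for limits of such pairs $(\sigma,\delta)$ with bounded lengths.
\end{lem}

\begin{proof}
Put $B=P(\delta)^{-1}H_{x'}(b)P(\delta)$ and $E=H_x(\sigma)B$. Then $Bz\le z$, strictly if $b=b_0$. Cutting $Y_\sigma$ along $\delta$ merges $\sigma$ and $b$ into one boundary component, whose holonomy is conjugate to $T^{-1}E$.

If $Y$ is an annulus, then $b=b_0$, and $E\ge1$ by \eqref{eq.disc}. Otherwise the remaining boundary components have $\rot\le0$, so Lemma~\ref{lem.MW} gives $\rot E\ge1$, and $Ez>z$. In both cases $H_x(\sigma)z\ge Ez\ge z$, and one of the two inequalities is strict. The conditions $E\ge1$ and $\rot E\ge1$ are closed, which gives the last assertion.
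\end{proof}

\section{The black-hole of a closed curve}

\subsection{Outer pairs}
For a pair $(H_L,H_R)$ in $\widetilde G$ we put
\[ S=\tfrac12\bigl(\ell(H_L)+\ell(H_R)\bigr). \]
For the holonomy pair of a closed curve $\sigma$ we write $S(\sigma)$. It does not depend on the base point.

\begin{defin}
A pair is \emph{outer} if each of its members moves some direction strictly forward, and no direction is moved strictly forward by both. A closed curve is outer if its holonomy pair is outer at each of its points.
\end{defin}

Each member of an outer pair moves an open set weakly backward and some point strictly forward. It is therefore hyperbolic and has fixed points in $\R$. The directions moved forward form two disjoint open arcs, which we write, modulo $2\pi$, as
\begin{equation}\label{eq.order}
I_L=(\alpha,\beta),\quad I_R=(\bb,\ba+2\pi),\qquad \ba\le\alpha<\beta\le\bb<\ba+2\pi .
\end{equation}
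The repulsive fixed points are $\alpha$ and $\bb$. In particular
\begin{equation}\label{eq.S}
2S=\log H_L'(\alpha)-\log H_R'(\ba).
\end{equation}

We call $\alpha-\ba$ and $\bb-\beta$ the two \emph{gaps}. Transport $\alpha,\beta$ on the left and $\ba,\bb$ on the right, along a unit speed path with tangent angle $v$. By \eqref{eq.conn},
\begin{equation}\label{eq.gap}
\begin{aligned}
(\alpha-\ba)'&=2\cos(\alpha-v)+O(|\alpha-\ba|),\\
(\bb-\beta)'&=-2\cos(\beta-v)+O(|\bb-\beta|).
\end{aligned}
\end{equation}

\begin{rem}
In a BTZ spacetime, the pair at $g$ consists of the left component of the holonomy and the conjugate by $g$ of the right component, which are the two elements compared in \cite{barbot}. The outer pairs correspond to the closure of an outer region, the gaps vanish on the two horizons, and $S$ is the horizon length. This dictionary guides the argument but is not used in the proofs.
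\end{rem}

The next lemma says that matter added in the outer region lengthens the horizon.

\begin{lem}\label{lem.first}
Let $(H_L,H_R)$ be outer, and let $F\ge0$ be a M\"obius vector field. Then the derivative of $S(e^{uF}H_L,e^{uF}H_R)$ at $u=0$ is non-negative.
\end{lem}

\begin{proof}
The derivative is linear in $F$, and $F$ is a non-negative combination of fields $(1-\cos(z-z_0))\partial_z$. Such a field is $\partial_Z$ in the coordinate $Z=\cot((z_0-z)/2)$.

Let $H\in\mathrm{SL}(2,\R)$ have positive trace, with repulsive and attractive fixed points $Z_-$ and $Z_+$. The derivative of $\operatorname{tr}(e^{uF}H)$ is the lower left entry of $H$, which is $2\sinh(\ell/2)/(Z_+-Z_-)$. Hence the derivative of $\ell$ is $2/(Z_+-Z_-)$.

This is negative only if $z_0$ belongs to the arc $I$ of $H$. In that case the other arc is contained in the interval $(Z_+,Z_-)$, so it contributes at least $2/(Z_--Z_+)$.
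\end{proof}

\subsection{The black-hole of a convex polygon}

\begin{prop}\label{prop.polygon}
The curve $c$ is outer, and $S(c)\le|c|-D(c)$.
\end{prop}

\begin{proof}
Replace $\pm$ by $\pm\lambda$ in \eqref{eq.conn}, with $\lambda\ge1$. This adds $\lambda^2-1$ to $\mu$ in Lemma~\ref{lem.curv}, so Lemma~\ref{lem.barrier} still holds. For each $\lambda$, both holonomies of $c$ thus move some direction strictly forward, and they move $y=\pm\pi/2$ strictly backward. So each of the arcs $I_L$, $I_R$ lies in $(-\pi/2,\pi/2)$ or in $(\pi/2,3\pi/2)$. By continuity, which of the two does not depend on $\lambda$.

Take $\lambda>\sup|\tau|$. Since $k\ge|K(t,t)|$, the right-hand side of \eqref{eq.y} is non-positive on $[-\pi/2,\pi/2]$ for the right transport, and on $[\pi/2,3\pi/2]$ for the left one. Hence
\[ I_L\subset(-\pi/2,\pi/2),\qquad I_R\subset(\pi/2,3\pi/2) \]
for this $\lambda$, and so also for $\lambda=1$. Thus $c$ is outer.

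Now follow the periodic solution $\alpha$ in the coordinate $Z$. It stays in $(0,\infty)$. Along the sides, the logarithm of the derivative of the transport grows at the rate $1-\tau-k^-Z\le1-\tau$. At a corner with exterior angle $\psi=\pi-\varphi_i$, the value $Z=\tan(u/2)$ becomes $\tan((u-\psi)/2)$, with $\psi<u<\pi$. The derivative of this map is the square of
\[
\frac{\cos(u/2)}{\cos((u-\psi)/2)}=\cos\tfrac\psi2-\sin\tfrac\psi2\tan\tfrac{u-\psi}2\ \in\ \bigl(0,\sin\tfrac{\varphi_i}2\bigr).
\]
Therefore $\ell(H_L)\le\int_c(1-\tau)\,ds-D(c)$. The substitution $y\mapsto y+\pi$, $K\mapsto-K$ exchanges left and right, so $\ell(H_R)\le\int_c(1+\tau)\,ds-D(c)$. Take the mean.
\end{proof}

\section{Pushing a curve onto its horizon}
\label{sec.push}

Let $\sys(c)$ be the infimum of the lengths of closed curves in $Y$ freely homotopic to $c$.

\begin{thm}\label{thm.horizon}
$\sys(c)\le S(c)$.
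\end{thm}

We minimize a perturbation of $S$ among outer curves. The minimizer consists of arcs on its own horizon and of very concave arcs, and such a curve has length at most $S$. The difficulty is that the minimizer might touch itself.

\subsection*{Step 1: a minimizing sequence}
Fix $C>0$ so large that the flat curvature of $c$ is at least $-C$, and that every arc of flat curvature $-C$ has $k^\pm<0$. A \emph{front} is a peripheral curve with flat curvature at least $-C$ and interior angles in $(0,\pi)$. A sequence of fronts $\sigma_n$ is \emph{good} if their lengths are bounded and
\[
\limsup_n\ \max_{x\in\sigma_n,\ z\in\R}\ \min\bigl(H_{L,x}(\sigma_n)z-z,\ H_{R,x}(\sigma_n)z-z\bigr)\le0 .
\]

Parametrize fronts by flat arclength $s$. Their tangent angles $\theta_n$ are such that $\theta_n+Cs$ is non-decreasing. By Helly's theorem, a subsequence of a good sequence converges to a closed curve of unit flat speed. Its tangent angle $\theta$ has the same monotonicity, and $\theta_n\to\theta$ at the continuity points of $\theta$. The holonomies converge too.

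\emph{Such a limit is outer, and is disjoint from $\partial Y\setminus c$.} Indeed, no direction is moved strictly forward by both holonomies. Fix an arc across $Y$ from $c$ to $b_0$, and apply Lemma~\ref{lem.barrier} to its part after its last intersection with $\sigma_n$. This shows that each holonomy of the limit moves some direction strictly forward. If the limit met another boundary component, Lemma~\ref{lem.barrier} with arcs of length tending to $0$ would give one direction moved strictly forward by both.

Fix $\varepsilon>0$. With flat length and flat area, put
\[
\Phi(\sigma)=S(\sigma)+\varepsilon\bigl(\operatorname{Len}(\sigma)+2C\operatorname{Area}(Y_\sigma)\bigr).
\]
Let $\Phi_*$ be the infimum of $\liminf\Phi(\sigma_n)$ over all good sequences. By Proposition~\ref{prop.polygon}, the constant sequence $c$ is good, so $\Phi_*\le\Phi(c)$. A diagonal argument gives a good sequence with $\Phi(\sigma_n)\to\Phi_*$, converging to a curve $\sigma_*$. We write $Y_n=Y_{\sigma_n}$, and we denote by $\ba,\alpha,\beta,\bb$ continuous determinations of \eqref{eq.order} along $\sigma_*$.

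We shall modify $\sigma_n$ by removing discs from $Y_n$. By \eqref{eq.disc}, \emph{this can only decrease the holonomies at the points of $\sigma_n$ which are kept.} So goodness need only be checked at the new points.

\subsection*{Step 2: necks}
A \emph{neck} is, along some subsequence, a sequence of chords of flat round discs contained in $Y_n$, such that:

-- the radii tend to $0$;

-- the endpoints of the chords lie on $\sigma_n$, and their parameters have distinct limits $s_1$, $s_2$.

Cutting $Y_n$ along such a chord splits $\sigma_n$ into two boundary components.

\begin{lem}\label{lem.neck}
For large $n$, the chord of a neck cuts off a disc from $Y_n$.
\end{lem}

\begin{proof}
Assume not, along a subsequence. Let $h_1,h_2$ be the limits of the holonomies of the two new components, based at $\sigma_*(s_1)=\sigma_*(s_2)$. Lemma~\ref{lem.MW} gives $\rot h_1+\rot h_2\ge0$. The holonomies of $\sigma_*$ at the two parameters are $H^1=Th_2h_1$ and $H^2=Th_1h_2$. Their product is conjugate to $T^2h_2^2h_1^2$, so $\rot(H^1H^2)\ge1$. Hence no $z$ satisfies both $H^1z\le z$ and $H^2z\le z$.

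Both pairs $(H^i_L,H^i_R)$ are outer. So $\R$ is the disjoint union of the closed sets
\[
\{z: H^1_Lz\le z,\ H^2_Rz\le z\}\quad\text{and}\quad\{z: H^1_Rz\le z,\ H^2_Lz\le z\}.
\]
One of them is all of $\R$. Then $H^1_L$ or $H^1_R$ moves nothing forward, a contradiction.
\end{proof}

Let $[s_1,s_2]$ be the limit of the arcs bounding these discs $\mathcal D_n$. Replacing the arcs by the chords gives a good sequence, since the chords shrink to a point. Let $h$ be its limit holonomy at $\sigma_*(s_1)$, and let $p\ge1$ be the transport along $\sigma_*|_{[s_1,s_2]}$. The pair $(h_L,h_R)$ is outer by Step~1, and the holonomies of $\sigma_*$ at $s_1$ and $s_2$ are $hp$ and $ph$. Minimality of $\Phi_*$ gives
\begin{equation}\label{eq.cut}
S(h)\ge S(\sigma_*)+\varepsilon(s_2-s_1).
\end{equation}

For short loops $p=1+O((s_2-s_1)^2)$, and $S$ is smooth near hyperbolic pairs. So $s_2-s_1$ is bounded below over all necks. It also stays away from the full length of $\sigma_*$, because fronts are not contractible. If there are necks, a diagonal argument gives one with $s_2-s_1$ minimal. We then pass to its subsequence and put $U=(s_1,s_2)$. If there are none, $U$ is the whole parameter circle.

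\emph{No neck has an endpoint in $U$.} Assume one has. If its chord stays in $\mathcal D_n$, it cuts off a shorter arc, against minimality. Otherwise the two chords cross. Neither round disc contains an endpoint of the other chord in its interior, so by the power of the crossing point the four endpoints lie on one circle. Joining the endpoint in $U$ to the endpoint near $s_1$ then gives a neck with a shorter arc.

\begin{lem}\label{lem.clear}
Let $s\in U$. For each small $r>0$ there is $r'>0$ such that, for large $n$, no flat segment in $Y_n$ of length less than $r'$ joins $\sigma_n([s-r/2,s+r/2])$ to a point of $\sigma_n$ with parameter outside $V=[s-r,s+r]$.
\end{lem}

\begin{proof}
Take $r$ so small that $V\subset U$ and that $\sigma_*(s\pm r)$ are at distance more than $r/2$ from $\sigma_*(s)$. Assume that there are such segments with lengths tending to $0$. Some point of each segment has a nearest point on $\sigma_n$ with parameter in $V$, and one with parameter in the closure of the complement of $V$. These parameters cannot both tend to an endpoint of $V$, by the choice of $r$. So we obtain a neck with an endpoint in $U$.
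\end{proof}

\subsection*{Step 3: the shape of $\sigma_*$ over $U$}
We first record a consequence of the theorem of turning tangents. Let a simple arc cross a flat round disc, nearly radially at its two ends. Let $\varpi\in(0,2\pi)$ be the angular width of the part of the circle on its left. Then the total turning of the arc is nearly $\pi-\varpi$.

Apply this to $\sigma_n$ in a small disc centred at $\sigma_*(s)$. We find that the jumps of $\theta$ are at most $\pi$, and that at a jump equal to $\pi$ the outgoing branch of $\sigma_n$ lies to the left of the incoming one. In the presence of a neck, apply it also to $\partial\mathcal D_n$ near the chord. Since $\partial\mathcal D_n$ has total turning $2\pi$, we get
\begin{equation}\label{eq.turn}
\theta(s_2^-)-\theta(s_1^+)\ge\pi .
\end{equation}

\begin{lem}
The function $\theta$ has no jump equal to $\pi$ in $U$.
\end{lem}

\begin{proof}
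Assume that it has one at $s$. Choose a direction $v$ pointing to the left of the incoming branch, with $\cos(\alpha(s)-v)\ne0$ and $\cos(\beta(s)-v)\ne0$. For small $d>0$ and large $n$, follow the flat segment from $\sigma_n(s-d)$ in the direction $v$. By Lemma~\ref{lem.clear}, it first meets $\sigma_n$ on the outgoing branch, after a length $o(d)$.

Cut off the tip along this segment. In the limit the length drops by $2d-o(d)$, and the holonomies change by $O(d^2)$. Along the segment, each gap of the new limit curve is either close to a positive value or, by \eqref{eq.gap}, monotone. It is non-negative at both ends, and hence in between. So the new sequence is good. For small $d$ it lowers $\Phi$ below $\Phi_*$, a contradiction.
\end{proof}

Put $m=\theta+\pi/2$. A parameter $s\in U$ is a \emph{contact point} if $\theta$ is continuous at $s$ and, modulo $2\pi$,
\[
\alpha=\ba=m-\pi\quad\text{(first type)}\qquad\text{or}\qquad\beta=\bb=m\quad\text{(second type)}.
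\]

\begin{lem}\label{lem.free}
Near a point $s\in U$ which is not a contact point, $\sigma_*$ is an arc of flat curvature $-C$. In particular $\theta$ is continuous on $U$.
\end{lem}

\begin{proof}
Let $v=\frac12(\theta(s^-)+\theta(s^+))+\pi/2$ be the inner bisector. We claim that a gap which vanishes at $s$ has positive derivative in the direction $v$.

Suppose $\alpha=\ba$ at $s$. The gap is non-negative along $\sigma_*$, so \eqref{eq.gap} gives $\cos(\alpha-\theta(s^+))\ge0\ge\cos(\alpha-\theta(s^-))$. If the jump lies in $(0,\pi)$, this implies $\cos(\alpha-v)>0$. If there is no jump, then $\alpha\equiv\theta\pm\pi/2$, and $\alpha\equiv v$ because $s$ is not a contact point. The other gap is treated in the same way, with $\beta+\pi$ in place of $\alpha$. This proves the claim.

Take flat coordinates centred at $\sigma_*(s)$, with vertical axis in the direction $v$. Over a small interval $|\xi|\le d$, the curves $\sigma_n$ and $\sigma_*$ are locally the graphs of uniformly Lipschitz functions $f_n\to f$, with $Y_n$ above. Let $\hat f_n\to\hat f$ describe the short arcs of curvature $-C$ with the same endpoints. The difference
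\[
\frac{f_n'}{\sqrt{1+f_n'^2}}-\frac{\hat f_n'}{\sqrt{1+\hat f_n'^2}}
\]
is non-decreasing, so $f_n\le\hat f_n$. By Lemma~\ref{lem.clear}, replacing $f_n$ by $\hat f_n$ gives a front if $d$ is small. Let $\hat\sigma$ be the limit of these fronts.

By \eqref{eq.disc}, the holonomies of $\hat\sigma$ at $(\xi,\hat f(\xi))$ are at most those of $\sigma_*$ at $(\xi,f(\xi))$, transported along the vertical segment. The transported pair is outer for small $d$, by the claim. So the new sequence is good.

Put $a=\int(\hat f-f)\,d\xi$. The function $\hat f$ minimizes the convex functional $\int(\sqrt{1+f'^2}-Cf)\,d\xi$, so the length increases by at most $Ca$. The area decreases by $a$.

To estimate $S$, interpolate linearly between $f$ and $\hat f$. By the variation formula, $S(\hat\sigma)-S(\sigma_*)$ is minus the integral, over the swept region, of the derivative in Lemma~\ref{lem.first}. This derivative is computed from $F$ and the holonomy pair at the moving point. It depends continuously on both, and it is non-negative at $\sigma_*(s)$. Hence $S(\hat\sigma)-S(\sigma_*)\le o(1)\,a$ as $d\to0$.

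Altogether $\Phi$ changes by at most $(o(1)-\varepsilon C)a$. By minimality $a=0$, that is, $f=\hat f$.
\end{proof}

\subsection*{Step 4: the length of $\sigma_*$ over $U$}
At the ends of $U$, if there are any, we give $m$ its one-sided values. Consider the four functions
\[
\alpha-m,\qquad\ba-m,\qquad\beta-m+\pi,\qquad\bb-m+\pi .
\]
By \eqref{eq.order}, they stay at a positive distance from $2\pi\Z$ on the contact set. Off that set $k^\pm<0$, so by \eqref{eq.y} each of them is strictly increasing whenever it is close to $2\pi\Z$. Therefore:

\medskip
$(*)$ \emph{On $\overline U$, each of the four functions can meet $2\pi\Z$ only while increasing through it.}
\medskip

There is at least one contact point. If $U$ is an interval, this follows from \eqref{eq.turn} and Lemma~\ref{lem.free}. If $U$ is the circle and there were none, both holonomies would move the direction $m$ strictly forward. We normalize the determinations so that the defining equality holds in $\R$ at one contact point $s_0$. Then, at $s_0$,
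\begin{equation}\label{eq.s0}
\alpha<m<\ba+2\pi,\qquad\bb-2\pi<m-\pi<\beta .
\end{equation}

Let $P_L',P_R'$ be the derivatives, at the initial values of $\alpha$ and $\ba$, of the transports from an initial parameter to $s$. For $\alpha(s)<q<\ba(s)+2\pi$ put
\[
\Psi(s,q)=\frac12\log\frac{P_L'}{P_R'}+\log\frac{\sin\frac12(q-\ba(s))}{\sin\frac12(q-\alpha(s))}.
\]
The increments of $2\Psi$ are the logarithms of the ratio of the same two derivatives, read in the coordinate $\cot((q-z)/2)$. Since $\ba\le\alpha$, the function $\Psi$ is non-increasing in $q$.

\begin{lem}\label{lem.length}
If $\alpha<m<\ba+2\pi$ on $\overline U$, then $\Psi(s,m(s))$ increases over $U$ by at least the $g$-length of $\sigma_*|_U$.
\end{lem}

\begin{proof}
Under the hypothesis, $m=\alpha+\pi$ at contact points of the first type and $m=\beta$ at those of the second type. Elsewhere $m$ has slope $-C$. Since $\alpha$ and $\beta$ are Lipschitz, so is $m$. To see this, split any interval at its first contact point, at the last one of the same type, at the next one, and at the last one.

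For $q=m$ the coordinate above is the $Z$ of \eqref{eq.Z}. Hence, almost everywhere in $g$-arclength,
\[
\frac{d}{ds}\Psi(s,m(s))=1-\tfrac12k^-\bigl(Z(\alpha)-Z(\ba)\bigr),\qquad Z(\alpha)\ge Z(\ba).
\]
Off the contact set, $k^-<0$. At contact points of the first type, $Z(\alpha)=Z(\ba)$. At almost every contact point of the second type, $\beta-\theta$ equals $\pi/2$ and has derivative zero, so $k^-=0$ by \eqref{eq.y}. In all cases the derivative is at least $1$.
\end{proof}

\subsection*{Step 5: there is no neck}
Assume that $U=(s_1,s_2)$, and use subscripts $1,2$ for values at the two ends. Since $h\le hp$, we can choose determinations $(z_1,z_2)\subset(\alpha_1,\beta_1)$ and $(z_3,z_4)\subset(\bb_1,\ba_1+2\pi)$ of the arcs of $h_L$ and $h_R$. The transport $p\ge1$ sends the values at $s_1$ to the values at $s_2$, and $h$ sends them back while fixing the $z_i$. This gives
\begin{equation}\label{eq.nest}
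\begin{gathered}
\ba_1\le\ba_2\le\alpha_2,\qquad\alpha_1\le\alpha_2\le z_1<z_2\le\beta_1\le\bb_1,\\
\beta_2\le\bb_2\le z_3<z_4\le\ba_1+2\pi,\qquad \beta_1\le\beta_2 .
\end{gathered}
\end{equation}

By $(*)$ and \eqref{eq.s0} we have $m_1>\bb_1-\pi$ and $m_2<\beta_2+\pi$. By \eqref{eq.turn} we have $m_2\ge m_1+\pi$. Hence $m_1<\beta_2\le z_3$ and $m_2>\bb_1\ge z_2$. So we can choose
\[ q\in[m_1,m_2]\cap[z_2,z_3]. \]
Now $m_1\le z_3<\ba_1+2\pi$ and $m_2\ge z_2>\alpha_2$. By $(*)$, the inequalities $\alpha<m<\ba+2\pi$ hold on all of $\overline U$. Lemma~\ref{lem.length} and the monotonicity of $\Psi$ in $q$ give
\[
\Psi(s_2,q)\ge\Psi(s_2,m_2)\ge\Psi(s_1,m_1)\ge\Psi(s_1,q).
\]

From now on, read all derivatives in the coordinate $Z=\cot((q-z)/2)$, which is increasing on $(q-2\pi,q)$. The last inequality says that $p_L'(\alpha_1)\ge p_R'(\ba_1)$. Apply \eqref{eq.S} to $hp$ and use the chain rule:
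\[
2S(\sigma_*)\ge\log h_L'(\alpha_2)-\log h_R'(\ba_2).
\]
The point $z_2$ is attractive for $h_L$, and $z_3$ is repulsive for $h_R$. The formula for the derivative of a M\"obius map gives
\[
h_L'(\alpha_2)=e^{\ell(h_L)}\Bigl(\frac{Z(z_2)-Z(\alpha_1)}{Z(z_2)-Z(\alpha_2)}\Bigr)^2,\qquad
h_R'(\ba_2)=e^{-\ell(h_R)}\Bigl(\frac{Z(\ba_1)-Z(z_3-2\pi)}{Z(\ba_2)-Z(z_3-2\pi)}\Bigr)^2,
\]
where a ratio is $1$ if its fixed point is at infinity. By \eqref{eq.nest}, the first ratio is at least $1$ and the second lies in $(0,1]$. So $S(\sigma_*)\ge S(h)$, which contradicts \eqref{eq.cut}.

\begin{proof}[Proof of Theorem~\ref{thm.horizon}]
By Step~5, $U$ is the whole circle. The four functions in $(*)$ are periodic, so they never meet $2\pi\Z$, and \eqref{eq.s0} holds everywhere. By \eqref{eq.S}, $\Psi(s,m(s))$ increases by $S(\sigma_*)$ over one period. Lemma~\ref{lem.length} gives
\[
\sys(c)\le|\sigma_*|\le S(\sigma_*)\le\Phi_*\le S(c)+\varepsilon\bigl(\operatorname{Len}(c)+2C\operatorname{Area}(Y)\bigr).
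\]
Let $\varepsilon$ tend to $0$.
\end{proof}

\begin{cor}\label{cor.compact}
Replace the dominant energy condition on $Y$ by $\kappa+\det K+\lambda^2\ge|J|$, for some $\lambda>0$. Then
\[ \sys(c)\le|c|-D(c)/\lambda . \]
\end{cor}

\begin{proof}
The data $(\lambda^2g,\lambda K)$ satisfy the dominant energy condition. Apply Theorem~\ref{thm.horizon} and Proposition~\ref{prop.polygon} to them.
\end{proof}

\section{Polygonal domains and the Markov gap}

\subsection{Closing up the ends}

\begin{proof}[Proof of Theorem~\ref{thm.corner}]
We may assume that $\Omega$ is connected. Let $A$ be its ideal boundary, a non-empty finite union of intervals and circles. We turn $\Omega$ into a compact surface to which Corollary~\ref{cor.compact} applies.

\emph{Step 1: a convex truncation.} Near infinity use coordinates $(u,\rho)$ in which $\bar g=du^2+d\rho^2$ along the boundary. Choose a smooth function $w$ on $A$, positive in the interior and equal to the distance to $\partial A$ near $\partial A$. For small $\delta>0$, the graph $\rho=\delta w(u)$ lies in the interior of $\Omega$. Its geodesic curvature is $k=\rho\bar k+\bar\nu(\rho)$, where bars refer to $\bar g$, and this tends uniformly to $1$ as $\delta\to0$. Since $K\to0$, we can fix $\delta$ so that the graph is strictly convex. Remove from $\Omega$ the part below it.

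What remains is the union of a compact set and of one strip along each end of $\partial\Omega$. In Fermi coordinates along that end, the strip is
\[
s\ge s_0,\quad0\le x\le X(s),\qquad g=dx^2+f^2ds^2,\quad f(s,0)=1,\quad f_x(s,0)=0 .
\]
Dilate the coordinates $(u,\rho)$ about the point at infinity. The metric converges smoothly on compact sets to $(du^2+d\rho^2)/\rho^2$, the end converges to a vertical line, and the graph is invariant. Hence, as $s\to\infty$, we have $f\to\cosh x$ and $X\to X_\infty=\operatorname{arsinh}(1/\delta)$, with all derivatives, and $K\to0$ in $C^1$. We take $s_0$ so large that $\kappa<0$ in the strips. Then $f\ge1$ there.

\emph{Step 2: gluing.} Let $L$ be large. Using a cut-off function of $s$ on $[L-1,L]$, modify the data so that $f=\cosh x$, $X=X_\infty$ and $K=0$ near $s=L$. Discard the parts $s>L$. For each non-compact component of $\partial\Omega$, glue the segments $\{s=L\}$ at its two ends, matching the values of $x$. We call the resulting segment a \emph{seam}.

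We obtain a compact oriented surface $Y_L$ with smooth data. Each component $c$ of $\partial\Omega$ becomes a closed boundary curve $c_L$, with extremal sides and with the same corners. The other boundary components come from the graph. They are strictly convex, and there is at least one. The data satisfy $\kappa+\det K+\lambda_L^2\ge|J|$, with $\lambda_L\to1$.

Suppose that $c$ has a corner. Let $c^*_L$ be a shortest closed curve freely homotopic to $c_L$. It is a geodesic, because the boundary is convex. By Corollary~\ref{cor.compact},
\[ |c^*_L|\le|c_L|-D(c)/\lambda_L . \]

\emph{Step 3: cutting open.} The seams are geodesics, and the glued strips are negatively curved and simply connected. So between two consecutive meetings with seams, $c^*_L$ must leave a strip, which costs a length of at least $2(L-s_0)$.

If $c$ is closed, then $|c_L|$ is bounded, and $c_L^*$ meets no seam for large $L$. It then avoids the modified zones as well. If $c$ is not closed, then $|c_L|=2L+O(1)$. So $c_L^*$ meets the seams at most once, and by intersection numbers it meets the seam of $c$ exactly once.

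As $L\to\infty$, the geodesic $c_L^*$ seen from this crossing subconverges to a complete geodesic of the hyperbolic strip $0\le x\le X_\infty$. The only one is $\{x=0\}$. Hence the crossing occurs at $x=o(1)$, and $c_L^*$ has bounded length in the modified zone.

Cut $c^*_L$ at the seam, join its two ends to $c$ along the seam, and continue along the two discarded rays of $c$. Measured with the original metric, the resulting curve is shorter than $c$ by at least $D(c)-o(1)$. It is homologous to $c$ in $\Omega$, since gluing along arcs is injective on first homology.

Do this for all the components with corners, and take $L$ large.
\end{proof}

\subsection{The Markov gap}

\begin{proof}[Proof of Theorem~\ref{thm.markov}]
The data induced on the surface of Definition~\ref{def.regular} satisfy the dominant energy condition. The domain $\Omega_A$ has $N$ right angles, and $-2\log\sin(\pi/4)=\log2$. By Theorem~\ref{thm.corner}, for every $\eta>0$ there is a system of curves homologous to $A$ with renormalized length at most $|\partial\Omega_A|-N\log2+\eta$. Hence
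\[
|\gamma_A|\le|\partial\Omega_A|-N\log2,\qquad\text{and similarly}\qquad|\gamma_B|\le|\partial\Omega_B|-N\log2 .
\]
Add these inequalities, and use $|\partial\Omega_A|+|\partial\Omega_B|=|\gamma_{AB}|+2|\gamma_{A:B}|$.

For optimality, we recall the standard example of adjacent intervals. In the upper half-plane with $K=0$, take $A=[-1,0]$ and $B=[0,1]$. A semicircle of Euclidean diameter $d$ has renormalized length $2\log d$, so $|\gamma_A|=|\gamma_B|=0$ and $|\gamma_{AB}|=2\log2$. The cross-section is the vertical ray below the point $(0,1)$, and its renormalized length is $0$. Here $N=1$, and the gap equals $(\log2)/2G$.
\end{proof}

\begin{rem}
The proof uses slightly less than Definition~\ref{def.regular}. One may take different surfaces for $A$ and for $B$, and it is enough that $\gamma_A$ and $\gamma_B$ be minimal up to an arbitrarily small error. If the matter only satisfies $\mu-|J|\ge1-\lambda^2$ with $\lambda\ge1$, the same proof gives the bound $N(\log2)/(2G\lambda)$.
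\end{rem}

\begin{rem}
Theorem~\ref{thm.corner} also applies to the networks proposed in \cite{GKS} as the dual of the tripartite multi-entropy. Suppose that a network of extremal arcs, with $N$ triple points of angles $2\pi/3$, divides $\Sigma$ into three polygonal domains with ideal boundaries $A$, $B$, $C$. Suppose also that $\gamma_A,\gamma_B,\gamma_C$ are minimal on $\Sigma$. Each corner saves $\log(4/3)$. So the length of the network exceeds $\frac12(|\gamma_A|+|\gamma_B|+|\gamma_C|)$ by at least $3N\log(2/\sqrt3)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} A. Ach\'ucarro, P.K. Townsend, \emph{A Chern--Simons action for three-dimensional anti-de Sitter supergravity theories}, Phys. Lett. B {\bf 180} (1986), 89--92.

\bibitem{AR} C. Akers, P. Rath, \emph{Entanglement wedge cross sections require tripartite entanglement}, JHEP {\bf 04} (2020), 208.

\bibitem{barbot} T. Barbot, \emph{Causal properties of AdS-isometry groups II: BTZ multi black-holes}, arXiv:math/0510065.

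\bibitem{BJ} I. Bengtsson, E. Jakobsson, \emph{A toy Penrose inequality and its proof}, arXiv:1608.06092.

\bibitem{CCQW} P.T. Chru\'sciel, W. Cong, T. Qu\'eau, R. Wutte, \emph{Cauchy problems for Einstein equations in three-dimensional spacetimes}, arXiv:2411.07423.

\bibitem{DF} S. Dutta, T. Faulkner, \emph{A canonical purification for the entanglement wedge cross-section}, JHEP {\bf 03} (2021), 178.

\bibitem{GKS} A. Gadde, V. Krishna, T. Sharma, \emph{New multipartite entanglement measure and its holographic dual}, Phys. Rev. D {\bf 106} (2022), 126001.

\bibitem{ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. {\bf 47} (2001), 329--407.

\bibitem{GGSU} C.R. Graham, C. Guillarmou, P. Stefanov, G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier {\bf 69} (2019), 2857--2919.

\bibitem{GN} R.C. Gunning, R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. {\bf 174} (1967), 103--108.

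\bibitem{HPS} P. Hayden, O. Parrikar, J. Sorce, \emph{The Markov gap for geometric reflected entropy}, JHEP {\bf 10} (2021), 047, arXiv:2107.00009.

\bibitem{HRT} V.E. Hubeny, M. Rangamani, T. Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, JHEP {\bf 07} (2007), 062.

\bibitem{MRS} A.M. McSharry, H.S. Reall, J.E. Santos, \emph{The BTZ black hole, the Third Law and gravitational collapse}, arXiv:2609.25218.

\bibitem{MS} P. Menotti, D. Seminara, \emph{Energy theorem for $2+1$ dimensional gravity}, arXiv:gr-qc/9406016.

\bibitem{mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata {\bf 126} (2007), 3--45.

\bibitem{RT} S. Ryu, T. Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, Phys. Rev. Lett. {\bf 96} (2006), 181602.

\bibitem{wall} A.C. Wall, \emph{Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy}, Class. Quantum Grav. {\bf 31} (2014), 225007.

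\bibitem{witten} E. Witten, \emph{$2+1$ dimensional gravity as an exactly soluble system}, Nucl. Phys. B {\bf 311} (1988), 46--78.

\bibitem{wood} J.W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. {\bf 46} (1971), 257--273.

\bibitem{Zou} Y. Zou, K. Siva, T. Soejima, R.S.K. Mong, M.P. Zaletel, \emph{Universal tripartite entanglement in one-dimensional many-body systems}, Phys. Rev. Lett. {\bf 126} (2021), 120501.

\end{thebibliography}
\end{document}
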